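\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\sPsh}{\mathbf{sPsh}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}

\title{A Kan condition for every $\infty$-topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Grothendieck $\infty$-topos is presented by a right proper model structure on simplicial presheaves over a poset, whose cofibrations are the monomorphisms and whose fibrations are defined by filling horns, that is, subobjects of representables. The existence of such a presentation characterises $\infty$-toposes. As a result, Voevodsky's univalent universe of all small fibrations is available for every $\infty$-topos. We also show that one cannot, in general, ask in addition that the fibrations be closed under filtered colimits.
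\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the extent to which Voevodsky's simplicial model of type theory \cite{KL} can be reproduced in an arbitrary $\infty$-topos. In that model a dependent type is a Kan fibration, and the universe is simply the simplicial set of all small Kan fibrations over simplices.

Two features of the classical model structure are responsible for the dependent products: the cofibrations are the monomorphisms, and it is right proper. These can be arranged for every $\infty$-topos (see \cite{GK}). Two further features come from the shape of Kan's horns. The first is that horns are finite, so that fibrations are closed under filtered colimits. Van den Berg and Moerdijk \cite{BM} used this to interpret W-types, and observed that for simplicial presheaves it seems hard to reconcile with the existence of dependent products. The second is that a horn is a subobject of a representable, so that being a fibration can be tested one simplex of the base at a time. This is what makes the universe work.

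Shulman \cite{Sh15} isolated the second feature as a hypothesis on a model category of presheaves and verified it for elegant Reedy categories; univalent universes in further special cases were found in \cite{Cis, Sh17}. The hypothesis fails for the standard presentation of an $\infty$-topos, already for the actions of a group. When Shulman later proved that all $\infty$-toposes have strict univalent universes \cite{Sh19}, he therefore gave it up, and built universes which classify fibrations together with a chosen algebraic structure. As far as we know, it has remained open which $\infty$-toposes have a model of the original kind.

We will show that all of them do, and that nothing else does. Our main result is that \emph{an $\infty$-category is an $\infty$-topos if and only if it is presented by a right proper simplicial model structure on a category of simplicial presheaves, in which the cofibrations are the monomorphisms and the trivial cofibrations are generated by subobjects of representables} (Theorems \ref{main} and \ref{converse}). No hypothesis such as hypercompleteness or the existence of points is needed, and the indexing category can be taken to be a poset. In these models fibrancy is a property which is local on the base, and the univalent universe is a subobject of the ordinary universe of presheaves (Theorem \ref{universe}). This strengthens the main theorem of \cite{Sh19}, by a proof which uses neither cobar constructions nor internal localisations. The first feature of horns fares differently: we will prove that the conflict noticed in \cite{BM} cannot be removed by changing the site or by localising, for instance for sheaves on the real line (Theorem \ref{noether}).

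We assume familiarity with model categories and with Lurie's book \cite{HTT}, and we use the axiom of choice freely. In Section 2 we resolve an arbitrary $\infty$-topos by a poset, in a way which is compatible with all slices. Section 3 contains the model structure and its horns. Universes and the converse are discussed in Section 4, and filtered colimits in Section 5.

Several ingredients have a history. Covering a topos by a poset of strings of arrows is an idea of Diaconescu \cite{Dia}, and covers by locales which do not change cohomology were constructed by Joyal and Moerdijk \cite{JM}. It is well known that every $\infty$-category is a localisation of a poset of simplices \cite[Tag 02MC]{Ker}; what we need is a version which is inherited by slices. The link between right properness and localisations that preserve certain pullbacks is due to Cisinski and to Gepner and Kock \cite{GK}, and our first family of horns is a variant of the flasqueness conditions of \cite{BG, Isa}. Finally, the recent preprint \cite{Site} asserts that every $\infty$-topos is an $\infty$-category of sheaves on a site. That would provide an alternative to Proposition \ref{first} below, but we do not use it.

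\section{Resolutions}

By an $\infty$-category we mean a quasi-category, and we identify a poset with its nerve. We write $\Psh(A)$ for the $\infty$-category of presheaves of spaces on a small simplicial set $A$, and $y$ for the Yoneda embedding. If $A$ is an $\infty$-category, we identify $\Psh(A_{/a})$ with $\Psh(A)_{/ya}$. A \emph{sieve} on $a$ is a subterminal object of $\Psh(A_{/a})$, which we also regard as a full subcategory of $A_{/a}$.

\subsection{Contractions} We begin with a class of localisation functors which is closed under composition.

\begin{defi}
A functor $u: A \to B$ between small $\infty$-categories is a \emph{contraction} if
\begin{enumerate}
\item[(a)] $u^*: \Psh(B) \to \Psh(A)$ is fully faithful, and its essential image consists of the presheaves which invert every arrow inverted by $u$;
\item[(b)] every arrow of $B$ is equivalent, as an object of $B^{\Delta[1]}$, to the image of an arrow of $A$.
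\end{enumerate}
\end{defi}

\begin{lemm}\label{contr}
\begin{enumerate}
\item A composite of contractions is a contraction.
\item A functor with a fully faithful right adjoint is a contraction.
\item If $u: A \to B$ is a contraction and $\bar u: A^{\triangleright} \to B$ is an extension sending the cone point to a terminal object, then $\bar u$ is a contraction.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Let $u: A \to B$ and $v: B \to C$ be contractions, and suppose that $F$ inverts all arrows inverted by $vu$. Then $F \simeq u^*G$. By (b) for $u$, the presheaf $G$ inverts all arrows inverted by $v$, so it is in the image of $v^*$. The rest is clear.

(2) Condition (a) is \cite[5.2.7.12]{HTT}, and (b) follows by applying the right adjoint.

(3) Let $j: A \to A^{\triangleright}$ be the inclusion. For $G \in \Psh(B)$, the value of $G$ at the terminal object is $\Map(1, G) \simeq \Map(1, u^*G)$. So $\bar u^* \simeq j_* u^*$, which is fully faithful. If $F$ inverts all arrows inverted by $\bar u$, then $j^*F \simeq u^*G$ for some $G$, and we obtain a map $F \to \bar u^*G$ which is an equivalence on $A$. By (b) there is an $a \in A$ for which $ua$ is terminal. Both presheaves invert the arrow from $a$ to the cone point, so the map is an equivalence at the cone point too.
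\end{proof}

\subsection{Resolutions by $\infty$-categories} From now on $\X$ is an $\infty$-topos. Let $p: A \to \X$ be a functor from a small $\infty$-category. For each $a \in A$, the functor $A_{/a} \to \X_{/pa}$ extends by colimits to a functor $L_a$ with a right adjoint:
\[ L_a: \Psh(A_{/a}) \rightleftarrows \X_{/pa} : R_a. \]

\begin{defi}\label{resol}
A sieve $S$ on $a$ is \emph{acyclic} if $L_aS$ is terminal in $\X_{/pa}$. A presheaf $F$ on $A_{/a}$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] it inverts every arrow inverted by $p$;
\item[(ii)] for every $b \to a$ and every acyclic sieve $S$ on $b$, the map $F(b) \to \Map(S, F|_{A_{/b}})$ is an equivalence.
\end{enumerate}
We call $p$ a \emph{resolution} of $\X$ if, for every $a$, the functor $R_a$ is fully faithful and its essential image consists of the admissible presheaves.
\end{defi}

Note that presheaves in the image of $R_a$ are always admissible, by adjointness. We do not require that acyclic sieves be stable under pullback, so they need not form a topology.

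\begin{lemm}\label{transfer}
Let $p: B \to \X$ be a resolution and let $u: A \to B$ be a functor for which every $u_a: A_{/a} \to B_{/ua}$ is a contraction. Then $pu$ is a resolution.
\end{lemm}
\begin{proof}
The right adjoint associated to $pu$ and $a$ is $u_a^* R_{ua}$, which is fully faithful. Let $F$ be an admissible presheaf on $A_{/a}$. By (i) it is of the form $u_a^*G$, and we have to show that $G$ is admissible. It satisfies (i) because of condition (b) on $u_a$.

For (ii), let $S$ be an acyclic sieve on $b$, where $b \to ua$. By (b) we may assume that $b \to ua$ is the image of an arrow $a' \to a$. Then $S' = u_{a'}^*S$ is a sieve on $a'$. Since $u_{a'}^*$ is fully faithful we have $(u_{a'})_! S' \simeq S$, so $S'$ is acyclic. For the same reason $G(b) \to \Map(S, G|_{B_{/b}})$ can be identified with $F(a') \to \Map(S', F|_{A_{/a'}})$, and this is an equivalence.
\end{proof}

The maps by which one localises a presheaf $\infty$-category to obtain $\X$ need not be monic. In the next proof we turn them into sieves by enlarging the indexing category.

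\begin{prop}\label{first}
There is a resolution $p: B \to \X$ whose image contains a terminal object.
\end{prop}
\begin{proof}
Choose a regular cardinal $\lambda$ for which $\X$ is $\lambda$-compactly generated and its terminal object is $\lambda$-compact. Let $C \subseteq \X$ be a small full subcategory equivalent to that of the $\lambda$-compact objects. By \cite[5.3.5.4]{HTT}, the restricted Yoneda functor identifies $\X$ with the presheaves on $C$ which are local for a set of maps
\[ s_i: A_i \to yc_i \qquad (i \in I), \]
namely the maps $\colim yc_\alpha \to y(\colim c_\alpha)$ for $\lambda$-small diagrams in $C$. Each $yc$ is local. Hence $\X_{/c} \to \Psh(C_{/c})$ is fully faithful, and an object is in its image precisely when it is local for each $s_i$, regarded as a map over $yc$ by means of an arbitrary arrow $c_i \to c$.

Consider the following diagram in $\Psh(C)$:
\[ G_0 = \coprod_i A_i \longrightarrow G_1 = \coprod_i yc_i \longrightarrow G_2 = 1. \]
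Let $\Theta$ be the poset of functions $\theta: \NN \to \{0 < 1 < 2\}$ with $\theta(j) = 2$ for all but finitely many $j$, and define $G: \Theta \to \Psh(C)$ by $G\theta = \prod_j G_{\theta(j)}$. We take for $B$ the comma $\infty$-category $y \downarrow G$, whose objects are triples
\[ (c, \theta, x: yc \to G\theta), \]
and for $p$ the projection $\pi: B \to C$ followed by the inclusion into $\X$. Taking $\theta$ constant with value $2$, we see that $\pi$ is surjective on objects.

As for any comma $\infty$-category, $\pi$ is a cartesian fibration and $B \to \Theta$ is a cocartesian fibration. So for $b = (c, \theta, x)$ the functor $\pi_b: B_{/b} \to C_{/c}$ has a fully faithful right adjoint, given by cartesian lifts, and is a contraction. It follows that $R_b$ is fully faithful, and that every admissible $F$ on $B_{/b}$ is of the form $\pi_b^*H$. It remains to show that $H$ is local for $s_i$, given an arrow $f: c_i \to c$.

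Choose $j$ with $\theta(j) = 2$, and let $\theta_k$ be obtained from $\theta$ by changing its value at $j$ to $k$. Then $G\theta_k \simeq G\theta \times G_k$. If $\iota_i: yc_i \to G_1$ is the coproduct inclusion, the object
\[ b' = (c_i, \theta_1, (xf, \iota_i)) \]
has an arrow to $b$ lying over $f$. Let $S$ be the sieve on $b'$ consisting of the arrows $(c', \theta', x') \to b'$ with $\theta' \leq \theta_0$, and let $S_0 \subseteq S$ be the full subcategory where $\theta' = \theta_0$. The inclusion $S_0 \to S$ has a left adjoint, given by cocartesian lifts, so it is cofinal. Moreover, $S_0$ is the $\infty$-category of elements of the presheaf
\[ yc_i \times_{G\theta_1} G\theta_0 \simeq yc_i \times_{G_1} G_0 \simeq A_i. \]
Therefore $(\pi_{b'})_! S \simeq A_i$ as objects over $yc_i$. Since $s_i$ becomes invertible in $\X$, the sieve $S$ is acyclic. By adjointness, condition (ii) for $F$ and $S$ says exactly that $H$ is local for $s_i$.
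\end{proof}

\subsection{Resolutions by posets} For a simplicial set $K$ and an integer $m$, let $D_m(K)$ be the set of pairs $(S, \sigma)$, where $S$ is a nonempty finite set of integers smaller than $m$ and $\sigma: \Delta^S \to K$ is a simplex with vertices indexed by $S$. The simplex may be degenerate. We order these pairs by reverse inclusion:
\[ (S, \sigma) \leq (T, \tau) \quad \mbox{if} \quad T \subseteq S \mbox{ and } \sigma|_{\Delta^T} = \tau. \]
A $k$-simplex of $D_m(K)$ is thus a chain $S_0 \supseteq \ldots \supseteq S_k$ together with a map $\sigma: \Delta^{S_0} \to K$. This description shows that $D_m$, as an endofunctor on simplicial sets, preserves colimits and monomorphisms. Restricting $\sigma$ along $j \mapsto \min S_j$ defines a natural map
\[ q: D_m(K) \to K. \]

\begin{lemm}\label{simplex}
The map $q: D_m(\Delta[n]) \to \Delta[n]$ is the $\infty$-categorical localisation at the arrows which it sends to identities.
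\end{lemm}
\begin{proof}
An element of $D = D_m(\Delta[n])$ is a nonempty finite monotone partial function $\sigma$ from the integers below $m$ to $\{0, \ldots, n\}$, and $q\sigma$ is its least value. For $r < m$, let $D^r$ consist of those $\sigma$ whose arguments are all $\geq r$. Put $r_i = r - n - 1 + i$ for $0 \leq i \leq n$. For $0 \leq j \leq n+1$, define $\varphi_j: D^r \to D^{r_0}$ by
\[ \varphi_j(\sigma) = \{ (r_i, i) \, : \, q\sigma \leq i < j \} \cup \{ (s, i) \in \sigma \, : \, i \geq j \}, \]
and for $j \leq n$ put $\psi_j(\sigma) = \varphi_j(\sigma) \cup \varphi_{j+1}(\sigma)$. These are monotone partial functions with least value $q\sigma$. If $\tau \subseteq \sigma$, then $q\sigma \leq q\tau$ and hence $\varphi_j(\tau) \subseteq \varphi_j(\sigma)$. So we have order-preserving maps over $\Delta[n]$, with
\[ \varphi_0 \geq \psi_0 \leq \varphi_1 \geq \psi_1 \leq \ldots \leq \varphi_{n+1}. \]
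Here $\varphi_0$ is the inclusion, while $\varphi_{n+1}$ is $q$ followed by a section of $q$.

Write $\mathcal{L}$ for localisation at the arrows lying over identities. The zigzag shows that the functor $\mathcal{L}D^r \to \mathcal{L}D^{r_0}$ induced by the inclusion is equivalent to one which factors through $q$. Hence, for $\sigma, \tau \in D^r$ with $q\sigma \leq q\tau$, the map
\[ \Map_{\mathcal{L}D^r}(\sigma, \tau) \to \Map_{\mathcal{L}D^{r_0}}(\sigma, \tau) \]
factors through a point, up to homotopy. As $\mathcal{L}D$ is the filtered colimit of the $\mathcal{L}D^r$, the space $\Map_{\mathcal{L}D}(\sigma, \tau)$ is contractible. If $q\sigma > q\tau$, it is empty. So $\mathcal{L}D \to \Delta[n]$ is fully faithful, and it is clearly surjective on objects.
\end{proof}

\begin{prop}\label{subdiv}
Let $K$ be a small $\infty$-category. Then $q: D_m(K) \to K$ is a contraction, and so is $q_d: D_m(K)_{/d} \to K_{/qd}$ for every $d \in D_m(K)$.
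\end{prop}
\begin{proof}
For any simplicial set $K$, let $\Psh'(K) \subseteq \Psh(D_m(K))$ consist of the presheaves inverting the arrows which $q$ sends to degenerate edges. We claim that $q^*: \Psh(K) \to \Psh'(K)$ is an equivalence. For simplices this is Lemma \ref{simplex}. Both $\Psh(-)$ and $\Psh(D_m(-))$ send coproducts, pushouts along monomorphisms and unions of countable chains to limits of $\infty$-categories. A limit of fully faithful functors is fully faithful, and its essential image consists of the objects all of whose components lie in the respective essential images. Since $\Psh'$ is preserved by restriction along maps of simplicial sets, the claim is inherited by these three kinds of colimits. It follows for all $K$ by induction on skeleta. If $K$ is an $\infty$-category, this gives condition (a). Condition (b) holds because every edge of $K$ is the image of an edge of $D_m(K)$.

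Now let $d = (S, \sigma)$ and $m' = \min S$. Let $E \subseteq D_m(K)_{/d}$ consist of those $(S', \sigma')$ for which all elements of $S' \setminus S$ are smaller than $m'$. The inclusion of $E$ has a left adjoint $\rho$, which deletes the elements of $S' \setminus S$ that are greater than $m'$. This does not change the least vertex, so $q_d$ inverts the unit and $q_d \simeq (q_d|_E) \circ \rho$. By the first two parts of Lemma \ref{contr} it suffices to show that $q_d|_E$ is a contraction.

If $T$ is a finite set of integers below $m'$, then $\Delta^{T \cup S}$ is the join $\Delta^T \star \Delta^S$. Hence
\[ E \cong D_{m'}(K_{/\sigma})^{\triangleright}, \]
with $d$ as the cone point. The functor $q_d$ sends $d$ to the identity of $qd$, which is terminal. On the remaining part of $E$ it is the composite
\[ D_{m'}(K_{/\sigma}) \stackrel{q}{\longrightarrow} K_{/\sigma} \longrightarrow K_{/qd}. \]
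The first map is a contraction by what we have just proved. The second is a trivial fibration, because $qd$ is the initial vertex of $\sigma$. So Lemma \ref{contr}(3) applies.
\end{proof}

Write $\dn d$ for the principal downset of an element $d$ of a poset. We will say that a poset has \emph{multimeets} if every intersection $\dn d \cap \dn e$ is a disjoint union of principal downsets (possibly none). The main result of this section is:

\begin{theo}\label{poset}
Every $\infty$-topos $\X$ has a resolution $p: D \to \X$, where $D$ is a poset with multimeets and with a greatest element $\top$, and $p\top$ is terminal.
\end{theo}
\begin{proof}
Take $B \to \X$ as in Proposition \ref{first}, with $t \in B$ mapping to a terminal object. The composite $D_0(B) \to B \to \X$ is a resolution by Proposition \ref{subdiv} and Lemma \ref{transfer}. A common lower bound of $(S, \sigma)$ and $(T, \tau)$ lies below exactly one common lower bound with vertex set $S \cup T$, so $D_0(B)$ has multimeets. Both properties pass to principal downsets, and we let $D$ be the downset of $\top = (\{-1\}, t)$.
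\end{proof}

\section{Horns}

For a small category $\CC$, we write $\sPsh(\CC)$ for the category of simplicial presheaves on $\CC$, with its usual simplicial enrichment. It is the category of presheaves of sets on $\CC \times \Delta$, and its representable objects are the $yc \times \Delta[n]$.

\begin{defi}
Suppose $\sPsh(\CC)$ carries a model structure. A \emph{horn} is a trivial cofibration with representable codomain. We speak of a \emph{Kan model category} if the model structure is simplicial and right proper, its cofibrations are the monomorphisms, and every map with the right lifting property with respect to horns is a fibration.
\end{defi}

\begin{exam}
The injective model structure is usually not of this kind. If $G$ is a nontrivial group, then $EG \to 1$ is a weak equivalence of simplicial $G$-sets without a section, so it is not an injective fibration. But it lifts against all horns. Indeed, these are of the form $G \times A \to G \times \Delta[n]$ with $A \subseteq \Delta[n]$ anodyne, and $EG$ is a Kan complex.
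\end{exam}

For the rest of this section we fix $p: D \to \X$ as in Theorem \ref{poset}.

\subsection{Induced maps} Taking $a = \top$ in Definition \ref{resol} gives an adjunction
\[ L: \Psh(D) \rightleftarrows \X : R \]
with $R$ fully faithful. The other adjunctions are its slices; in particular, $R_d(A) = yd \times_{Rpd} RA$. Let us call a map in $\Psh(D)$ \emph{induced} if it is a pullback of a map in the image of $R$. The functor $L$ need not be left exact, but we do have the following.

\begin{lemm}\label{frob}
For maps $X \to RB$ in $\Psh(D)$ and $A \to B$ in $\X$, the canonical map
\[ L(X \times_{RB} RA) \to LX \times_B A \]
is an equivalence.
\end{lemm}
\begin{proof}
Colimits are universal in $\Psh(D)$ and in $\X$, so both sides preserve colimits in $X \in \Psh(D)_{/RB}$. We may therefore assume that $X = yd$. Then $X \to RB$ factors through the unit $yd \to Rpd$, and
\[ yd \times_{RB} RA \simeq R_d(pd \times_B A). \]
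The map in question is the counit of $L_d \dashv R_d$, which is invertible.
\end{proof}

It is in the next proposition that we use descent in $\X$.

\begin{prop}\label{induced}
A map $Y \to X$ in $\Psh(D)$ is induced if and only if its pullback along every map $yd \to X$ is admissible, as a presheaf on $\dn d$.
\end{prop}
\begin{proof}
Necessity follows from the formula in the previous proof. For sufficiency, write $X$ as a colimit of representables $X_\alpha$ and put $Y_\alpha = X_\alpha \times_X Y$, so that $Y$ is the colimit of the $Y_\alpha$. Since $p$ is a resolution, the hypothesis means that the units give equivalences
\[ Y_\alpha \simeq X_\alpha \times_{RLX_\alpha} RLY_\alpha. \]
For an arrow $\alpha \to \beta$ we get $Y_\alpha \simeq X_\alpha \times_{RLX_\beta} RLY_\beta$, and hence $LY_\alpha \simeq LX_\alpha \times_{LX_\beta} LY_\beta$ by Lemma \ref{frob}. So the maps $LY_\alpha \to LX_\alpha$ form a cartesian transformation, with colimit $LY \to LX$. By descent \cite[6.1.3.9]{HTT} we have $LY_\alpha \simeq LX_\alpha \times_{LX} LY$. Applying $R$ and using the displayed equivalence, we find that
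\[ Y_\alpha \simeq X_\alpha \times_{RLX} RLY. \]
Thus $Y \to X \times_{RLX} RLY$ becomes an equivalence after pulling back to each $X_\alpha$, and so it is an equivalence.
\end{proof}

\subsection{Injective fibrations over a poset} Recall that the injective model structure on $\sPsh(D)$ has the monomorphisms as its cofibrations and the pointwise weak equivalences as its weak equivalences. It is proper, simplicial and combinatorial, and presents $\Psh(D)$. We identify a downset $U \subseteq D$ with the corresponding subterminal presheaf, and for a simplicial presheaf $X$ we write $X(U)$ for the simplicial set of maps from $U$ to $X$.

We will consider two families of subobjects of representables:
\begin{align*}
U \times \Delta[n] \ \cup \ yd \times \Lambda^k[n] \ &\subseteq \ yd \times \Delta[n] && (U \subseteq \dn d \mbox{ any downset, } n \geq 1), \tag{H1} \\
U \times \Delta[n] \ \cup \ yd \times \partial\Delta[n] \ &\subseteq \ yd \times \Delta[n] && (U \subseteq \dn d \mbox{ acyclic, } n \geq 0). \tag{H2}
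\end{align*}

\begin{prop}\label{injective}
The injective fibrations in $\sPsh(D)$ are the maps with the right lifting property with respect to \textup{(H1)}.
\end{prop}
\begin{proof}
Let $\mathcal{I}$ be the set of all inclusions of the form (H2), but with $U \subseteq \dn d$ an arbitrary downset. We first observe that $\mathcal{I}$ generates the monomorphisms. Since $yd$ is subterminal, every map out of it is monic. Adjoining one element at a time therefore exhibits any monomorphism of presheaves of sets on $D$ as a transfinite composite of pushouts of inclusions $U \subseteq yd$. And by the skeletal filtration, a monomorphism of simplicial presheaves is a countable composite of pushouts of maps, each of which is the pushout-product of a monomorphism of presheaves of sets with some $\partial\Delta[n] \subseteq \Delta[n]$.

The maps (H1) are injective trivial cofibrations. By the small object argument and the retract argument, it now suffices to show the following: if $f: Y \to X$ is a pointwise weak equivalence which lifts against (H1), then it lifts against $\mathcal{I}$.

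By the first paragraph, $Y(V) \to X(V) \times_{X(U)} Y(U)$ is a Kan fibration for all downsets $U \subseteq V$. Fix a simplex $x: \Delta[n] \to X(d)$, and for downsets $U \subseteq \dn d$ put
\[ F(U) = \Delta[n] \times_{X(U)} Y(U). \]
Then the restriction maps $F(V) \to F(U)$ are Kan fibrations, $F(\emptyset) = \Delta[n]$, and $F$ turns unions into limits over $\Delta[n]$. Call $U$ \emph{good} if $F(U)$ is weakly contractible. Restriction maps between good downsets are trivial fibrations, and so we have:
\begin{itemize}
\item Each $\dn e$ is good, since $Y(e) \to X(e)$ is a trivial fibration.
\item A disjoint union of good downsets is good.
\item If $U$, $V$ and $U \cap V$ are good, then so is $U \cup V$.
\item The union of a continuous well-ordered chain of good downsets is good.
\end{itemize}
Let $\mathcal{B}$ be the collection of disjoint unions of principal downsets in $\dn d$. Its members are good, and it is closed under binary intersections because $D$ has multimeets. We show by induction on the cardinal $\mu$ that a union of $\mu$ members of $\mathcal{B}$ is good. For finite $\mu$ this follows from the third property, since $(B_1 \cup \ldots \cup B_{\mu - 1}) \cap B_\mu$ is a union of $\mu - 1$ members of $\mathcal{B}$. For infinite $\mu$ it follows from the fourth.

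So all downsets $U \subseteq \dn d$ are good, and $F(\dn d) \to F(U)$ is a trivial fibration. Lifting $\partial\Delta[n] \subseteq \Delta[n]$ against it solves the lifting problems for $\mathcal{I}$ which lie over $x$.
\end{proof}

\subsection{The model structure} As $\X$ is presentable, $L$ is an accessible localisation. So the injective model structure has a left Bousfield localisation $\M$ whose weak equivalences are the maps inverted by $L$. It is combinatorial and simplicial, and it presents $\X$ (see \cite[A.3.7]{HTT}).

\begin{theo}\label{main}
For a map $f: Y \to X$ in $\M$ the following are equivalent:
\begin{enumerate}
\item $f$ is a fibration.
\item $f$ has the right lifting property with respect to \textup{(H1)} and \textup{(H2)}.
\item $f$ is an injective fibration, and the map in $\Psh(D)$ which it represents is induced.
\end{enumerate}
Moreover, $\M$ is right proper. Hence every $\infty$-topos is presented by a Kan model category of simplicial presheaves on a poset.
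\end{theo}
\begin{proof}
(1) $\Rightarrow$ (2). If $U$ is acyclic, then $U \to yd$ is a trivial cofibration in $\M$. Since $\M$ is simplicial, all maps in (H1) and (H2) are trivial cofibrations.

(2) $\Rightarrow$ (3). By Proposition \ref{injective}, $f$ is an injective fibration. Any map $yd \to X$ in $\Psh(D)$ is represented by a vertex $x \in X(d)$, and the pullback of $f$ along it is represented by the strict pullback $Y_x$. This is an injectively fibrant simplicial presheaf on $\dn d$, so $Y_x(U)$ computes the space of maps from $U$ to $Y_x$ in $\Psh(\dn d)$. If $e \leq d$ and $U \subseteq \dn e$ is acyclic, then lifting against (H2) shows that $Y_x(e) \to Y_x(U)$ is a trivial fibration. This is condition (ii) of Definition \ref{resol}. Condition (i) is a special case, because $p$ inverts $e' \leq e$ precisely when $\dn e'$ is an acyclic sieve on $e$. So $Y_x$ is admissible, and $f$ is induced by Proposition \ref{induced}.

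(3) $\Rightarrow$ (1). Let $i: A \to B$ be a monomorphism inverted by $L$, and let a map $B \to X$ be given. Maps in the image of $R$ are right orthogonal to $i$ in $\Psh(D)$, and hence so are their pullbacks, among which is $f$. Consider the restriction map between the simplicial sets of maps over $X$,
\[ \Map_X(B, Y) \to \Map_X(A, Y). \]
As $f$ is an injective fibration, this is a Kan fibration, and it represents the corresponding map of mapping spaces in $\Psh(D)_{/X}$. By orthogonality it is a trivial fibration. In particular it is surjective on vertices, which is the required lifting property.

Finally, let $f$ be a fibration and $w: X' \to X$ a weak equivalence in $\M$. By (3), the strict pullback $X' \times_X Y$ represents the pullback in $\Psh(D)$, and $f$ is a pullback of some map $RA \to RB$. By Lemma \ref{frob}, $L$ sends $X' \times_X Y \to Y$ to $LX' \times_B A \to LX \times_B A$. This is an equivalence because $Lw$ is.
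\end{proof}

\begin{exam} (Presheaves)
Let $\X = \Psh(C)$, where $C$ is an ordinary category with a terminal object. The Yoneda embedding is already a resolution, so we can take $B = C$ in the proof of Theorem \ref{poset}. The elements of $D$ are then the finite strings of composable arrows ending in the terminal object, with their vertices numbered by increasing integers ending in $-1$, and $p$ sends a string to its first object. By Proposition \ref{subdiv}, condition (i) alone describes the image of $R_d$. So in (H2) one only needs the downsets $U = \dn e$ for which $e \leq d$ induces an isomorphism between first objects.
\end{exam}

\section{Universes}

In this section $\M = \sPsh(\CC)$ is an arbitrary Kan model category. We explain why Voevodsky's universe exists in $\M$, and deduce the converse to Theorem \ref{main}.

\subsection{The universe of all small fibrations} We first observe:

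\begin{prop}\label{local}
A map $Y \to X$ in $\M$ is a fibration as soon as its pullback to every representable over $X$ is one. Hence it is a fibration as soon as its pullbacks along a jointly epic family of maps are.
\end{prop}
\begin{proof}
A lifting problem for a horn takes place over a representable, and any map from a representable to $X$ factors through a member of a jointly epic family.
\end{proof}

Let $\kappa$ be an inaccessible cardinal greater than the number of arrows of $\CC \times \Delta$. Call a map \emph{small} if its fibres have cardinality less than $\kappa$. Let $\mathsf{V}_\kappa$ be the Hofmann--Streicher universe \cite{HS}: a map $X \to \mathsf{V}_\kappa$ is a presheaf on the category of elements of $X$ whose values are sets of rank less than $\kappa$. Every such map classifies a small map into $X$. As in Streicher's version \cite{Str} of Voevodsky's construction, we define
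\[ \mathsf{U}_\kappa \subseteq \mathsf{V}_\kappa \]
to consist of those elements which classify a fibration over the corresponding representable. Let $\pi: \mathsf{E}_\kappa \to \mathsf{U}_\kappa$ be the map classified by the inclusion.

We need two extension properties for a monomorphism $i: A \to B$.
\begin{enumerate}
\item[(R)] If $Y \to B$ is small, then any map $A \to \mathsf{V}_\kappa$ classifying $i^*Y$ extends to a map classifying $Y$, compatibly with the given isomorphism over $A$.
\item[(E)] If $Y_2 \to B$ and $Z \to A$ are fibrations and $w: Z \to i^*Y_2$ is a weak equivalence over $A$, then there are a fibration $Y_1 \to B$ and a weak equivalence $Y_1 \to Y_2$ over $B$ which pulls back to $w$. If $Y_2 \to B$ and $Z \to A$ are small, then $Y_1 \to B$ can be taken small.
\end{enumerate}
For (R), choose for each element of $B$ outside $A$ a bijection between its fibre and a set of rank less than $\kappa$, and transport the restriction maps. Property (E) is Voevodsky's equivalence extension property. By \cite[Theorem 3.1]{Sh15} it holds for any simplicial model structure on $\sPsh(\CC)$ whose cofibrations are the monomorphisms.

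\begin{theo}\label{universe}
A map $X \to \mathsf{V}_\kappa$ factors through $\mathsf{U}_\kappa$ if and only if it classifies a fibration. The object $\mathsf{U}_\kappa$ is fibrant, and $\pi$ is a univalent fibration of which every small fibration is a pullback.
\end{theo}
\begin{proof}
The first statement is Proposition \ref{local}. It implies that $\pi$ is a fibration, and that (R) holds for small fibrations with $\mathsf{U}_\kappa$ in place of $\mathsf{V}_\kappa$. Taking $A = \emptyset$ shows that every small fibration is a pullback of $\pi$.

We deduce fibrancy from (E), following \cite{Sat} and \cite{Sh19}. Let $i: A \to B$ be a horn and let $A \to \mathsf{U}_\kappa$ classify $Z \to A$. As $B$ is representable, $Z$ has fewer than $\kappa$ elements. Apply the small object argument for the horns to factor $Z \to B$ as a trivial cofibration $Z \to Y_2$ followed by a fibration. Up to isomorphism there are fewer than $\kappa$ horns, and $\kappa$ is inaccessible, so $Y_2$ has fewer than $\kappa$ elements. By right properness $i^*Y_2 \to Y_2$ is a weak equivalence, and hence so is $Z \to i^*Y_2$. Now (E) extends $Z$ to a small fibration over $B$, and (R) extends the map $A \to \mathsf{U}_\kappa$ to $B$.

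Univalence of $\pi$ follows from (R) and (E) by \cite[Sections 2 and 4]{Sh15}, where these properties of small fibrations are called $(2')$ and $(4')$.
\end{proof}

So in these models being a type is a predicate on the families of the underlying presheaf topos. A family has at most one lift to $\mathsf{U}_\kappa$, and any operation on $\mathsf{V}_\kappa$ which preserves fibrations restricts to $\mathsf{U}_\kappa$, together with all the equations it satisfies. For inaccessible cardinals $\kappa < \lambda$ we have literally $\mathsf{U}_\kappa = \mathsf{U}_\lambda \cap \mathsf{V}_\kappa$. In the terminology of \cite{Sh19}, every $\infty$-topos is presented by a type-theoretic model topos whose notion of fibred structure is just the class of its fibrations.

\subsection{A characterisation of $\infty$-toposes} Proposition \ref{local} is a strict form of descent, and together with (E) it implies the homotopical one.

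\begin{theo}\label{converse}
An $\infty$-category is an $\infty$-topos if and only if it is presented by a Kan model category.
\end{theo}
\begin{proof}
One direction is Theorem \ref{main}. Conversely, let $\X$ be presented by a Kan model category $\M$. Since $\M$ is combinatorial, $\X$ is presentable. By \cite[6.1.0.6 and 6.1.3.9]{HTT} we have to show that $X \mapsto \X_{/X}$ sends colimits to limits, and it suffices to treat coproducts and pushouts.

By right properness, $\M/X$ presents $\X_{/X}$ for every $X$. Pullback along a fibration preserves monomorphisms and weak equivalences and has a right adjoint, so it is a left Quillen functor. Hence colimits in $\X$ are universal, which means that the comparison functors
\[ \X_{/\colim X_\alpha} \to \lim \X_{/X_\alpha} \]
are fully faithful. It remains to see that they are essentially surjective.

For coproducts this holds because a coproduct of fibrations is a fibration, by Proposition \ref{local}. A pushout in $\X$ can be represented by a strict pushout $X = X_1 \cup_{X_0} X_2$ of monomorphisms. An object of the limit is then represented by fibrations $Y_1 \to X_1$ and $Y_2 \to X_2$ and a weak equivalence $w: Y_1|_{X_0} \to Y_2|_{X_0}$ over $X_0$. By (E) we may replace $Y_2$ by an equivalent fibration in such a way that $w$ becomes an isomorphism. Gluing along $w$ gives a map $Y \to X$ which restricts to $Y_1$ and $Y_2$. It is a fibration by Proposition \ref{local}, and so it represents the required object of $\X_{/X}$.
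\end{proof}

\section{Filtered colimits}

Unlike Kan's horns, the maps (H1) and (H2) need not have finitely presentable domains. This matters for the argument in \cite{BM}, which obtains the fibrancy of W-types from the following conditions on a model category:
\begin{enumerate}
\item[(1a)] the cofibrations are the monomorphisms;
\item[(1b)] it is right proper;
\item[(2)] fibrations over a fixed base are closed under filtered colimits.
\end{enumerate}
One might hope that a better choice of site would give (2) as well. We show that there is an obstruction in the lattice of subterminal objects of the $\infty$-topos. The argument is modelled on the Bass--Papp theorem \cite{Bass}, according to which a ring is Noetherian if direct sums of injective modules are injective.

\begin{theo}\label{noether}
Suppose that an $\infty$-topos $\X$ is presented by a right proper left Bousfield localisation of the injective model structure on some $\sPsh(\CC)$, in which the union of a countable chain of fibrant objects is fibrant. Then for every chain $P_0 \leq P_1 \leq \ldots$ of subterminal objects in $\X$, with join $P$, we have
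\[ \bigvee_n (P \Rightarrow P_n) = 1. \]
\end{theo}
\begin{proof}
Regard $\X$ as a reflective subcategory of $\Psh(\CC)$. Subterminal objects of $\Psh(\CC)$ correspond to subterminal simplicial presheaves, and these are injectively fibrant. So the subterminal objects of $\X$ correspond to the subterminal simplicial presheaves which are fibrant in the localisation. In particular, $P$ is the union of the $P_n$, as this union is fibrant by assumption.

Let $\Omega$ be the subobject classifier of $\sPsh(\CC)$, and let $Z_n \subseteq \Omega^{\NN}$ be the object of sequences which are true in all places $k \geq n$. Then $Z_n \cong \Omega^n$ is an injective object, so $Z_n \to 1$ is a trivial fibration. Hence
\[ 1 = Z_0 \subseteq Z_1 \subseteq Z_2 \subseteq \ldots \]
is a chain of trivial cofibrations between fibrant objects. Its union $Z$ is weakly equivalent to $1$ and, by assumption, fibrant. So $Z$ is injective as well.

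Let $\chi: 1 \to \Omega^{\NN}$ be the map whose $k$th component classifies $P_k$. It sends $P_n$ into $Z_n$, and hence $P$ into $Z$. By injectivity, $\chi|_P$ extends to a map $z: 1 \to Z$. The subterminal objects $V_n = z^{-1}(Z_n)$ have union $1$. On $V_n \cap P$ the $n$th component of $\chi$ agrees with that of $z$, which is true; so $V_n \cap P \subseteq P_n$. This means that $V_n$ is contained in the exponential $(P_n)^P$. The latter is fibrant, because $P$ and $P_n$ are fibrant and (1a) and (1b) hold, and it is the implication $P \Rightarrow P_n$ in $\X$. So these implications have join $1$.
\end{proof}

\begin{coro}
Neither the $\infty$-topos of sheaves on $\mathbb{R}$, nor that of presheaves on the ordinal $\omega + 1$, is presented by a localisation of an injective model structure on simplicial presheaves which satisfies \textup{(1a)}, \textup{(1b)} and \textup{(2)}.
\end{coro}
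\begin{proof}
In the first case take $P_n = \{ x \, : \, |x| > 1/(n+1) \}$, and in the second $P_n = \{0, \ldots, n\}$. In both cases $(P \Rightarrow P_n) = P_n$, while $P \neq 1$.
\end{proof}

So W-types in the models of Theorem \ref{main} cannot in general be obtained by the method of \cite{BM}. They can be interpreted by the construction of Lumsdaine and Shulman \cite{LS}, as in \cite{Sh19}. We make no claim here about the closure of the universes under that construction.

\end{document}
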